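\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Perm}{\operatorname{\mathsf{Perm}}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\forces}{\Vdash}
\newcommand{\QED}{\hspace{0.1in}\square\vspace{0.1in}}
\newcommand{\Proof}{{\sc Proof}\hspace{0.2in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Permitted sets of trigonometric series may be countable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the existence of an uncountable permitted set, in the sense
of Arbault, is independent of $\ZFC$. More generally, for every regular
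uncountable $\kappa$ it is consistent that the permitted sets are exactly
the sets of size less than $\kappa$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\T={\mathbb R}/{\mathbb Z}$ be the circle, and for $x\in\T$ let
$\|x\|$ be the distance from $x$ to $0$.

\begin{definition}
Let $E\subseteq\T$. We call $E$ a Dirichlet set, a pseudo-Dirichlet set,
an $N_0$-set or an Arbault set if there is a strictly increasing sequence
$\langle n_k:k\in\omega\rangle$ of positive integers such that every
$x\in E$ satisfies, respectively,
$$\forall k\ \|n_kx\|\leq 2^{-k},\qquad
\forall^\infty k\ \|n_kx\|\leq 2^{-k},\qquad
\sum_k\|n_kx\|<\infty,\qquad \lim_k\|n_kx\|=0.$$
We call $E$ an $N$-set if there are reals $\rho_n\geq 0$, $n\geq1$, such
that $\sum_n\rho_n=\infty$ and $\sum_n\rho_n\|nx\|<\infty$ for all
$x\in E$.

A set $X\subseteq \T$ is permitted for a family $\F$ if $X\cup E\in\F$
whenever $E\in\F$. The collection of such sets is denoted by $\Perm(\F)$.
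\end{definition}

By a theorem of Salem, the $N$-sets are the sets on which a trigonometric
series can converge absolutely without doing so everywhere. We refer to
the pseudo-Dirichlet sets, the $N_0$-sets, the Arbault sets and the
$N$-sets as the four classical families. Each of them contains the
Dirichlet sets, and the first two are contained in both of the last two.

Permitted sets go back to Arbault \cite{Arb}. He and, independently,
Erd\H{o}s proved that countable sets are permitted for the $N$-sets.
Arbault also proposed an uncountable example, in fact a perfect one, but
his argument had a gap (see \cite{Bary} and \cite{El2} for the history).
The following is known for each of the classical families.
\begin{enumerate}
\item Every set of size less than $\mathfrak p$ is permitted (see
  \cite{BSch} and \cite{BKR}; sharper bounds are in \cite{BSch} and
  \cite{Laf}).
\item Every $\gamma$-set is permitted
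  (Bukovsk\'y--Kholshchevnikova--Repick\'y \cite{BKR}). Hence there are
  uncountable permitted sets if ${\mathfrak b}=\aleph_1$
  (Orenshtein--Tsaban \cite{OT}).
\item Every permitted set is perfectly meager (Elia\v{s} \cite{El1},
  \cite{El2}). Hence no perfect set is permitted, and by \cite{Mil83} the
  Sacks model has no permitted set of size $2^{\aleph_0}$.
\end{enumerate}
By (2), the Sacks model does have uncountable permitted sets. Whether
$\ZFC$ proves that such a set exists has, as far as we know, remained open.
The Borel Conjecture does not exclude them: in the Mathias model
${\mathfrak s}=\aleph_2$, so by \cite{BSch} all sets of size $\aleph_1$ are
permitted for the Arbault sets.

We settle the question by proving the consistency of each of the
following, with the continuum as large as we wish:
\begin{itemize}
\item $\Perm(\F)=[\T]^{<\kappa}$ for all four classical families, where
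  $\kappa$ is any prescribed regular uncountable cardinal,
\item for every uncountable $X\subseteq\T$ there is a Dirichlet set $D$
  such that $X+D$ has positive outer measure.
\end{itemize}
For $\kappa=\aleph_1$ the first statement says that the theorem of Arbault
and Erd\H{o}s is the best possible in $\ZFC$. The second one rules out
uncountable permitted sets for larger families as well.

The plan of the first proof comes from Bartoszy\'nski and Shelah
\cite{BSh}, who, extending Carlson \cite{Car}, made the strongly meager
sets coincide with the sets of size $<\kappa$. They iterate forcing
notions of size $<\kappa$ and let a generic real choose a null set. If
this set failed for a given $X$ of size $\kappa$, then the conditions
attached to many points of $X$ could be merged into one, against a
covering theorem of Lorentz \cite{Lor}. Their forcing cannot be used as it
stands, since in their model ${\mathfrak p}={\mathfrak b}=\kappa$, which
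gives a $\gamma$-set of size $\kappa$ \cite{OT}. We choose a Dirichlet set
with a dominating real followed by a random real, and we merge a perfect
set of conditions instead of a finite one. The second proof uses the other
device of \cite{BSh}, a generic coordinate outside the support of the given
set. For standard facts about forcing we refer to \cite{BJ}.

\section{Permitted sets may be determined by their size}

We begin with a construction of random Dirichlet sets, and with the
theorem that takes the place of Lorentz's. Write $e(t)=e^{2\pi it}$ and
put
$$M_k=8^{k+1},\qquad L_k=\prod_{l\leq k}(2M_l+1),\qquad
\varepsilon_k=\frac{2^{-k}}{(M_k+1)L_k}.$$

\begin{definition}\label{dirichlet}
Let $d\in\omega^\omega$. Define $N_k$ recursively as the least integer
such that
$$N_k\geq 4(d(k)+1)^2\quad\text{and}\quad N_k>4\sum_{l<k}M_lN_l .$$
Let $\Omega_d=\prod_k\{N_k,\dots,2N_k-1\}$, with the product $\Pr$ of the
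uniform probability measures. For $a\in\Omega_d$ let
$$D_a=\{y\in\T:\forall k\ \|a_ky\|\leq 2^{-k}\}.$$
A Borel probability measure $\nu$ on $\T$ is $d$-diffuse if, for all but
finitely many $k$, every arc of length $1/(d(k)+1)$ has $\nu$-measure at
most $\varepsilon_k$.
\end{definition}

The set $D_a$ is a compact Dirichlet set. We attach to it a Riesz product
of Fej\'er kernels, in the classical way. Since
$a_k>2\sum_{l<k}M_la_l$, an integer has at most one representation as a
finite sum $\sum_l m_la_l$ with $|m_l|\leq M_l$. Therefore the nonnegative
functions
$$\prod_{l\leq k}\ \sum_{|m|\leq M_l}\Big(1-\frac{|m|}{M_l+1}\Big)e(ma_ly)$$
have integral $1$ and converge weakly to a probability measure $\sigma_a$.
It satisfies
$$\widehat{\sigma}_a\Big(\sum_l m_la_l\Big)=
\prod_l\Big(1-\frac{|m_l|}{M_l+1}\Big),$$
and its other Fourier coefficients vanish. Each coefficient depends on
finitely many $a_k$, so the map $a\mapsto\sigma_a$ is weakly continuous.
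From $1-\cos 2\pi t\geq 8\|t\|^2$ we get
$$\sigma_a\big(\{y:\|a_ky\|>2^{-k}\}\big)\leq
\frac{4^k}{8}\big(1-\widehat{\sigma}_a(a_k)\big)<\frac{2^{-k}}{64},$$
and so
\begin{equation}\label{mass}
\sigma_a(D_a)\geq 31/32 .
\end{equation}

Elia\v{s} \cite{El2} showed that every perfect set has a Dirichlet set
whose sum with it is the whole circle. We need a version in which the
Dirichlet set is chosen without knowledge of the perfect set. The proof
averages an $L^2$ norm over the parameter, like Kaufman's proof
\cite{Kau} of the projection theorem.

\begin{theorem}\label{cover}
If $\nu$ is $d$-diffuse, then for almost every $a\in\Omega_d$ the measure
$\nu*\sigma_a$ is absolutely continuous with respect to Lebesgue measure.
\end{theorem}
\Proof
Let $k$ be such that all arcs of length $1/(d(k)+1)$ have $\nu$-measure at
most $\varepsilon_k$, and let $\eta=N_k^{-1/2}$. Averaging over these arcs
shows that
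$$2\eta\leq \frac{1}{d(k)+1}\leq\varepsilon_k .$$
Fix integers $m_0,\dots,m_k$ with $|m_l|\leq M_l$ and $m_k\neq0$.
Integrating first with respect to $a_k$ we obtain
$$\int_{\Omega_d}\Big|\widehat{\nu}\Big(\sum_{l\leq k}m_la_l\Big)\Big|^2
d\Pr(a)\leq
\iint\Big|\frac1{N_k}\sum_{t=N_k}^{2N_k-1}e\big(tm_k(x-x')\big)\Big|
\,d\nu(x)\,d\nu(x').$$
If $\|m_k(x-x')\|>\eta$, then the integrand is at most
$1/(2N_k\eta)\leq\varepsilon_k$. For fixed $x'$, the remaining points $x$
are covered by $|m_k|$ arcs of length at most $2\eta$. Thus the right side
is at most $(M_k+1)\varepsilon_k$.

There are at most $L_k$ tuples $m_0,\dots,m_k$, so together they
contribute at most $2^{-k}$. Each of the finitely many exceptional $k$
contributes at most $L_k$. It follows that
$\sum_n|\widehat{\nu}(n)\widehat{\sigma}_a(n)|^2$ has finite expectation.
Hence $\nu*\sigma_a$ has a density in $L^2$ for almost every $a$.~$\QED$

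Next we isolate the property that will be preserved along the iteration.

\begin{definition}
An averaging sequence is a sequence
$\bar\mu=\langle\mu_j:j\in\omega\rangle$, where $\mu_j$ is a probability
measure on $\{n\in\omega:n>j\}$. For $\varphi:\omega\longrightarrow[-1,1]$
let $\mu_j(\varphi)=\sum_n\varphi(n)\mu_j(\{n\})$. We say that $\bar\mu$
captures $\varphi$ if
$$\liminf_j\mu_j(\varphi)>1/2 .$$
A family $\langle\varphi_x:x\in Y\rangle$ is $\kappa$-narrow if every
averaging sequence captures $\varphi_x$ for fewer than $\kappa$ points
$x\in Y$.

For $a\in\Omega_d$ and $x\in\T$ let
$$\varphi^a_x(n)=\int\cos 2\pi n(x+y)\,d\sigma_a(y).$$
\end{definition}

\begin{lemma}\label{capture}
If $X\cup D_a$ is an Arbault set or an $N$-set, then a single averaging
sequence captures $\varphi^a_x$ for all $x\in X$.
\end{lemma}
\Proof
In the first case let $\mu_j$ be the point mass at $n_j$. In the second
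case choose $j'$ with $\sum_{j<n\leq j'}\rho_n\geq1$, and let $\mu_j$ be
proportional to $\rho_n$ on $(j,j']$. In both cases
$$\lim_j\sum_n\|nz\|\,\mu_j(\{n\})=0\quad\text{for } z\in X\cup D_a .$$
Consequently $\sum_n\cos 2\pi n(x+y)\,\mu_j(\{n\})$ tends to $1$ for
$x\in X$ and $y\in D_a$. By dominated convergence and (\ref{mass}),
$\liminf_j\mu_j(\varphi^a_x)\geq 2\sigma_a(D_a)-1>1/2$.~$\QED$

We write $q\geq p$ when $q$ is stronger than $p$. Let $\D$ be the tree
version of Hechler forcing. Its conditions are pairs $(s,f)$, where
$s\in\omega^{<\omega}$ is the stem and
$f:\omega^{<\omega}\longrightarrow\omega$. We put $(t,g)\geq(s,f)$ if
$s\subseteq t$, $g\geq f$ everywhere, and $t(i)\geq f(t\rest i)$ for
$|s|\leq i<|t|$. Finitely many conditions with the same stem have a common
extension, and the union of the generic stems is a dominating real.

The merging of conditions takes place in the following lemma.

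\begin{lemma}\label{closed}
Let $d$ be $\D$-generic over $\V$. In $\V[d]$, if a closed set
$F\subseteq\T$ contains no nonempty perfect set coded in $\V$, then
$F\cap\V$ is countable.
\end{lemma}
\Proof
Let $p$ force that $\dot F$ is such a set. Working in $\V$, for
$s\in\omega^{<\omega}$ put
$$Z_s=\{(x,f):(s,f)\geq p\ \&\ (s,f)\forces x\in\dot F\}
\subseteq\T\times\omega^{(\omega^{<\omega})}.$$
This set is closed. Indeed, $(s,f)\geq p$ is a closed requirement on $f$.
Moreover, $(s,f)$ fails to force $x\in\dot F$ exactly when there are a
rational open arc $I\ni x$ and a condition $q$ which is compatible with
$(s,f)$ and forces $I\cap\dot F=\emptyset$. Compatibility with a fixed $q$
depends on finitely many values of $f$.

Since $p$ forces that $\dot F\cap\V$ is covered by the projections of the
sets $Z_s$ to $\T$, it is enough to see that these projections are
countable. A continuous function on a Polish space with uncountable range
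in $\T$ is injective on some Cantor set (see \cite{Kec}). So if the
projection of $Z_s$ is uncountable, there is a compact $Z\subseteq Z_s$
whose projection $P$ is a nonempty perfect set. By compactness we can
define
$$f^\star(u)=\max\{f(u):(x,f)\in Z\}\quad\text{for }u\in\omega^{<\omega}.$$
The condition $(s,f^\star)$ extends $(s,f)$ for all $(x,f)\in Z$. Hence it
extends $p$ and forces $P\cap\V\subseteq\dot F$. As $\dot F$ is closed, it
forces $P\subseteq\dot F$, contrary to the choice of $p$.~$\QED$

\begin{lemma}\label{create}
Let $d$ be $\D$-generic over $\V$ and let $a\in\Omega_d$ be random over
$\V[d]$. Then $\langle\varphi^a_x:x\in\T\cap\V\rangle$ is
$\aleph_1$-narrow in $\V[d][a]$.
\end{lemma}
\Proof
An averaging sequence from $\V[d][a]$ is the value at $a$ of a Borel map
$b\mapsto\bar\mu^b$, coded in $\V[d]$, from $\Omega_d$ to the averaging
sequences. Work in $\V[d]$. For $i\in\omega$, $b\in\Omega_d$ and rational
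$\delta>0$ let
$$E_i^b=\{x\in\T:\forall j\geq i\ \ \mu^b_j(\varphi^b_x)\geq1/2\},$$
$$F_{i,\delta}=\big\{x\in\T:\Pr(\{b:x\in E^b_i\})\geq\delta\big\}.$$
The relation $x\in E^b_i$ is Borel and each $E_i^b$ is closed. By Fatou's
lemma $F_{i,\delta}$ is closed.

We claim that no $d$-diffuse measure $\nu$ is concentrated on
$F_{i,\delta}$. Let $b$ be such that $\nu*\sigma_b$ is absolutely
continuous, and let $\nu'$ be the restriction of $\nu$ to $E^b_i$. Then
$\nu'*\sigma_b\leq\nu*\sigma_b$ is absolutely continuous too. By the
Riemann--Lebesgue lemma, $\psi(n)=\int\varphi^b_x(n)\,d\nu'(x)$ tends to
$0$. For $j\geq i$ we have
$$\tfrac12\,\nu(E^b_i)\leq\mu^b_j(\psi)\leq\sup_{n>j}\psi(n),$$
so $\nu(E^b_i)=0$. By Theorem \ref{cover} this holds for almost all $b$,
and Fubini's theorem gives $\nu(F_{i,\delta})=0$.

A nonempty perfect set coded in $\V$ carries an atomless probability
measure $\nu$ coded in $\V$. There is $h\in\omega^\omega\cap\V$ such that,
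for every $k$, all rational arcs of length at most $2/(h(k)+1)$ have
$\nu$-measure at most $\varepsilon_k$. Since $d$ dominates $h$, the measure
$\nu$ is $d$-diffuse. Thus $F_{i,\delta}$ contains no such perfect set,
and $F_{i,\delta}\cap\V$ is countable by Lemma \ref{closed}.

Finally, suppose that $x\in\T\cap\V$ and $\bar\mu^a$ captures
$\varphi^a_x$. For some $i$, the random real $a$ belongs to the Borel set
$\{b:x\in E^b_i\}$, which is coded in $\V[d]$. This set therefore has
positive measure, and $x$ lies in one of the countably many sets
$F_{i,\delta}\cap\V$.~$\QED$

It remains to protect narrow families from the rest of the iteration. The
treatment of $\D$ below is a convex version of the rank argument of
Baumgartner and Dordal \cite{BD}. Rank arguments were also used by Miller
\cite{Mil05} to show that the Hechler model has no uncountable
$\gamma$-sets.

\begin{lemma}\label{preserve}
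Let $\kappa$ be regular and uncountable. A $\kappa$-narrow family remains
$\kappa$-narrow after any finite support iteration in which each iterand is
$\D$, random forcing, or a ccc forcing notion of size $<\kappa$.
\end{lemma}
\Proof
Let $\langle\varphi_x:x\in Y\rangle$ be $\kappa$-narrow. Changing $\mu_j$
by at most $1/(j+1)$ in total variation does not affect capturing. So we
only need to consider names $\langle\dot\mu_j:j\in\omega\rangle$ in which
every $\dot\mu_j$ has finite support and rational weights. Such a
$\dot\mu_j$ has countably many possible values.

First we deal with a single iterand. Suppose that some condition forces
that $\kappa$ many $\varphi_x$ are captured. Then there are
$Y'\subseteq Y$ of size $\kappa$, $j_0\in\omega$, a rational $c>1/2$, and
conditions $p_x$ for $x\in Y'$, such that
\begin{equation}\label{forced}
p_x\forces\forall j\geq j_0\ \ \dot\mu_j(\varphi_x)\geq c .
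\end{equation}
In each of the three cases we find a ground model sequence which captures
$\kappa$ many $\varphi_x$, a contradiction.

\medskip
{\sc Case 1.} The forcing has size $<\kappa$.

We may assume that $p_x=p$ for all $x\in Y'$. For each $j$ let $\mu_j$ be
a value that some extension of $p$ gives to $\dot\mu_j$. Then
$\mu_j(\varphi_x)\geq c$ for all $x\in Y'$ and $j\geq j_0$.

\medskip
{\sc Case 2.} Random forcing.

Regard $p_x$ as a subset of $2^\omega$ of positive measure and $\dot\mu_j$
as a Borel function on $2^\omega$. Fix $\eta>0$ with $c(1-\eta)-\eta>1/2$.
By the density theorem we may assume that there is one basic clopen set
$C$ in which every $p_x$, $x\in Y'$, has relative measure at least
$1-\eta$. Let $\mu_j$ be the average of $\dot\mu_j$ over $C$. Then
$\mu_j(\varphi_x)\geq c(1-\eta)-\eta$ for all $x\in Y'$ and $j\geq j_0$.

\medskip
{\sc Case 3.} The forcing $\D$.

Fix $j$. A stem $t$ has rank $0$ if some condition with stem $t$ decides
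$\dot\mu_j$. Otherwise its rank is the least $\alpha$ such that
$t^\frown i$ has rank $<\alpha$ for infinitely many $i$. Every stem has a
rank. For if $u$ has none, then there is a number $f(u)$ such that no
$u^\frown i$ with $i\geq f(u)$ has one. Put $f(u)=0$ for the other $u$. If
$t$ had no rank, no extension of $(t,f)$ would decide $\dot\mu_j$.

By induction on the rank we define a probability measure $\mu_{j,t}$ on
$\{n:n>j\}$ and, for $t$ of positive rank, an averaging sequence
$\bar\lambda^{j,t}$. If $t$ has rank $0$, let $\mu_{j,t}$ be the value
decided by a condition with stem $t$. Otherwise choose distinct immediate
successors $t_0,t_1,\dots$ of $t$ of smaller rank. Passing to a subsequence
we may assume that $\mu_{j,t_i}$ converges pointwise. Write the limit as
$\theta\mu_{j,t}$, where $\theta\in[0,1]$ and $\mu_{j,t}$ is a probability
measure on $\{n:n>j\}$. Passing to a further subsequence, assume that
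$$\sum_{n\leq i}\big|\mu_{j,t_i}(\{n\})-\theta\mu_{j,t}(\{n\})\big|
\leq\frac1{i+1}.$$
Let $\lambda^{j,t}_i$ be $\mu_{j,t_i}$ conditioned on $\{n:n>i\}$, or the
point mass at $i+1$ if that set is null. The $\mu_{j,t_i}$-measure of
$\{n:n>i\}$ tends to $1-\theta$. So for every bounded $\varphi$, as
$i\to\infty$,
\begin{equation}\label{split}
\mu_{j,t_i}(\varphi)=\theta\,\mu_{j,t}(\varphi)
+(1-\theta)\,\lambda^{j,t}_i(\varphi)+o(1).
\end{equation}

Suppose that $\varphi:\omega\longrightarrow[-1,1]$ is captured by none of
the sequences $\bar\lambda^{j,t}$. We show by induction on the rank of $t$
that, for every $f$,
\begin{equation}\label{reflect}
(t,f)\forces\dot\mu_j(\varphi)\geq c\quad\text{implies}\quad
\mu_{j,t}(\varphi)\geq c .
\end{equation}
For rank $0$ this holds because conditions with the same stem are
compatible. For positive rank, $(t_i,f)$ extends $(t,f)$ for almost all
$i$, so $\mu_{j,t_i}(\varphi)\geq c$ for almost all $i$. Since
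$\liminf_i\lambda^{j,t}_i(\varphi)\leq1/2$, formula (\ref{split}) yields
$$c\leq\theta\,\mu_{j,t}(\varphi)+(1-\theta)/2 .$$
As $c>1/2$, this implies $\mu_{j,t}(\varphi)\geq c$.

Now let $j$ vary. The countably many sequences $\bar\lambda^{j,t}$ capture
fewer than $\kappa$ of the $\varphi_x$ altogether. Shrinking $Y'$, we may
assume that they capture no $\varphi_x$ with $x\in Y'$, and that all $p_x$
have the same stem $t$. By (\ref{forced}) and (\ref{reflect}), the
sequence $\langle\mu_{j,t}:j\in\omega\rangle$ captures $\varphi_x$ for all
$x\in Y'$.

\medskip
The lemma now follows by induction on the length $\beta$ of the iteration,
and only limit $\beta$ need attention. If $\beta$ has uncountable
cofinality, then every averaging sequence appears at an earlier stage.
Suppose that $\beta$ has countable cofinality, that $G$ is generic, and
that in $\V[G]$ the sequence named by
$\langle\dot\mu_j:j\in\omega\rangle$ captures $\kappa$ many $\varphi_x$.
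Supports are finite, so there are $\gamma<\beta$, $j_0$ and a rational
$c>1/2$ such that the set
$$Y'=\{x\in Y:\text{(\ref{forced}) holds for some }p_x\in G_\gamma\}$$
has size at least $\kappa$. Here $G_\gamma$ is the part of $G$ below
$\gamma$, and $Y'\in\V[G_\gamma]$. In $\V[G_\gamma]$ choose, for each $j$,
a value $\mu_j$ given to $\dot\mu_j$ by some condition of the quotient
forcing. This sequence captures $\varphi_x$ for all $x\in Y'$,
contradicting the induction hypothesis.~$\QED$

\begin{theorem}\label{main}
Assume the generalized continuum hypothesis, and let $\kappa<\lambda$ be
regular uncountable cardinals. There is a ccc extension in which
$2^{\aleph_0}=\lambda$, $\MA_{<\kappa}$ holds, and
\begin{enumerate}
\item for every $X\subseteq\T$ of size at least $\kappa$ there is a compact
  Dirichlet set $D$ such that $X\cup D$ is neither an Arbault set nor an
  $N$-set,
\item $\Perm(\F)=[\T]^{<\kappa}$ for each of the four classical families
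  $\F$.
\end{enumerate}
In particular, it is consistent with $\ZFC$ that every permitted set is
countable.
\end{theorem}
\Proof
Build a finite support iteration
$\langle{\mathcal P}_\alpha,\dot{\mathcal Q}_\alpha:\alpha<\lambda\rangle$
as follows:
\begin{itemize}
\item if $\alpha$ is a limit ordinal, then $\dot{\mathcal Q}_\alpha$ is
  $\D$ and $\dot{\mathcal Q}_{\alpha+1}$ is random forcing,
\item every other iterand is a ccc forcing notion of size $<\kappa$.
\end{itemize}
Since $\lambda^{<\kappa}=\lambda$, the usual bookkeeping at the steps of the
second kind gives $\MA_{<\kappa}$ and $2^{\aleph_0}=\lambda$ in
$\V^{{\mathcal P}_\lambda}$.

To prove (1) we may assume that $|X|=\kappa$. As $\lambda>\kappa$ is
regular, $X\subseteq\V^{{\mathcal P}_\alpha}$ for some limit
$\alpha<\lambda$. Let $d$ be the real added by $\dot{\mathcal Q}_\alpha$.
The measure algebra of $\Omega_d$ is separable and atomless, so we may
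regard $\dot{\mathcal Q}_{\alpha+1}$ as adding a random $a\in\Omega_d$. By
Lemma \ref{create}, the family
$$\langle\varphi^a_x:x\in\T\cap\V^{{\mathcal P}_\alpha}\rangle$$
is $\kappa$-narrow in $\V^{{\mathcal P}_{\alpha+2}}$. By Lemma
\ref{preserve} it is still $\kappa$-narrow in $\V^{{\mathcal P}_\lambda}$.
By Lemma \ref{capture}, $X\cup D_a$ is neither an Arbault set nor an
$N$-set there.

The set $D$ from (1) belongs to each classical family and $X\cup D$ belongs
to none. So no set of size at least $\kappa$ is permitted. On the other
hand, $\MA_{<\kappa}$ implies ${\mathfrak p}\geq\kappa$, and sets of size
less than $\mathfrak p$ are permitted for all four families (\cite{BSch},
\cite{BKR}). This proves (2).~$\QED$

Thus the permitted sets can form a $\sigma$-ideal with any prescribed
regular uncountable additivity. Cohen and random reals are added cofinally
often, so in this model all sets of size less than $\lambda$ have strong
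measure zero and are strongly meager. Those of size at least $\kappa$ are
nevertheless not permitted.

\section{Sums with Dirichlet sets}

Lemma \ref{capture} depends on the way in which the classical families are
defined. In another model we can remove this dependence and treat, for
example, the family of all subsets of proper analytic subgroups of $\T$.
We use two known theorems. Recall that the Borel Conjecture says that
every strong measure zero set is countable.

\begin{theorem}[Judah--Shelah--Woodin \cite{JSW}]\label{jsw}
The Borel Conjecture holds in Laver's model, and in its extensions by any
number of random reals added with the measure algebra.~$\QED$
\end{theorem}

\begin{theorem}[Frostman's lemma, see {\cite[Section II]{Carleson}}]
\label{frostman}
Let $g$ be continuous and increasing with $g(0)=0$, and let
$B\subseteq\T$ be a Borel set. Suppose that $\sum_n g(|I_n|)\geq1$ for
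every cover of $B$ by open arcs $I_n$. Then there are a probability measure
$\nu$ concentrated on $B$ and a constant $C$ such that
$\nu(I)\leq Cg(|I|)$ for all arcs $I$.~$\QED$
\end{theorem}

Pawlikowski \cite{Paw} proved that a set has strong measure zero if and
only if its sum with every closed null set is null. The lemma inside the
next proof says that, at the price of one random real, the closed null set
witnessing a failure can be taken to be a Dirichlet set.

\begin{theorem}\label{sums}
Add $\lambda\geq\aleph_2$ random reals to Laver's model. In the extension,
for every uncountable $X\subseteq\T$ there is a compact Dirichlet set $D$
such that $X+D$ is not null.
\end{theorem}
\Proof
Let $\V$ be Laver's model and let $G$ be generic for the measure algebra of
$2^\lambda$. We may assume that $|X|=\aleph_1$. Then
$X\in\W=\V[G\rest A]$ for some $A\subseteq\lambda$ of size $\aleph_1$,
$A\in\V$. By Theorem \ref{jsw}, $X$ does not have strong measure zero in
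$\W$.

\begin{lemma}\label{random}
There is $d\in\omega^\omega\cap\W$ such that $X+D_a$ is not null in $\W[a]$
whenever $a\in\Omega_d$ is random over $\W$.
\end{lemma}

This lemma suffices. Indeed, a countable set of coordinates outside $A$
provides such an $a$, and $\V[G]$ is an extension of $\W[a]$ by a measure
algebra. Such extensions preserve outer measure.

\medskip
\Proof
Work in $\W$. Fix $\delta_1>\delta_2>\dots$ tending to $0$ such that $X$
cannot be covered by arcs of lengths $\delta_1,\delta_2,\dots$ Following
Besicovitch, take a continuous, strictly increasing $g$ with $g(0)=0$ and
$g(\delta_n)=1/n$. Suppose that $\sum_n g(|I_n|)<1$, and list the arcs
$I_n$ in order of nonincreasing length. Then $n\,g(|I_n|)<1$, so
$|I_n|<\delta_n$ and the arcs do not cover $X$. Choose $d$ so that
$$g\Big(\frac1{d(k)+1}\Big)\leq\frac{\varepsilon_k}{k+1}
\quad\text{for all }k.$$
By Theorem \ref{frostman}, every Borel set containing $X$ carries a
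$d$-diffuse measure.

Suppose that $X+D_a$ is null in $\W[a]$. Then there is a Borel set
$H\subseteq\Omega_d\times\T$, coded in $\W$, such that all sections $H_b$
are null and $X+D_a\subseteq H_a$. In $\W$ consider the Borel set
$$B=\big\{x\in\T:\Pr(\{b:\sigma_b(H_b-x)>0\})>0\big\}.$$
If $x\in X$, then $\sigma_a(H_a-x)\geq\sigma_a(D_a)>0$ by (\ref{mass}).
Since $a$ is random over $\W$, it follows that $x\in B$. Hence $B$ carries
a $d$-diffuse measure $\nu$. By Theorem \ref{cover}, for almost all $b$,
$$\int\sigma_b(H_b-x)\,d\nu(x)=(\nu*\sigma_b)(H_b)=0 .$$
Fubini's theorem now gives $\nu(B)=0$, a contradiction.~$\QED$

By Steinhaus' theorem, a proper measurable subgroup of $\T$ is null. So in
the model of Theorem \ref{sums} no such subgroup contains $X\cup D$.
Consequently, if $\F$ is any family which contains the compact Dirichlet
sets, and each of whose members lies in a proper measurable subgroup, then
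every set permitted for $\F$ is countable in this model.

\end{document}
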